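\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Oscillator chains with continuous forces and degenerate noise]
{Strong existence and uniqueness for oscillator chains with continuous forces and degenerate noise}
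\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study chains and networks of oscillators coupled to heat baths through Ornstein--Uhlenbeck variables. A single Brownian motion may drive a chain of any length, and the forces are only continuous. If no coupling force is constant on an interval, we prove strong existence and path-by-path uniqueness from every initial state outside an explicit closed null set. The solution has a density and is strong Feller. Hence these systems need neither the H\"older thresholds nor the differentiable transmission of the noise required by the general theory of degenerate equations. We then show that the degeneracy is what makes this possible. For an explicit H\"older force, adding an independent white noise of any intensity to one velocity preserves weak well-posedness but rules out strong solutions, from every initial state. Regularization by noise is therefore not monotone in the noise.
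\end{abstract}

\maketitle

\section{Introduction}

Take a simple graph with vertices $1,\dots,n$ and a subset $\cB$ of its vertices. We are concerned with the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\d q_i=p_i\,\d t, & 1\le i\le n,\\
\d p_i=\big(F_i(q)+r_i\one_{i\in\cB}\big)\d t, & 1\le i\le n,\\
\d r_i=-(\nu_ir_i+p_i)\,\d t+\sigma_i\,\d W^i,\qquad & i\in\cB.
\end{array}\right.
\end{equation}
All the unknowns are real, $\nu_i\ge0$, $\sigma_i>0$, and the $W^i$ are independent Brownian motions. The force is $F=-\nabla\Phi$, where
\[
\Phi(q)=\sum_{i=1}^n\Phi_i(q_i)+\sum_{\text{edges }ij}\Phi_{ij}(q_i-q_j).
\]
This is the model of heat conduction of Eckmann, Pillet and Rey-Bellet \cite{EPR}, written as in \cite{RT}. The basic example is the chain $1,2,\dots,n$ with $\cB=\{1\}$, in which the noise reaches $q_n$ only after $2n$ integrations. We ask how regular the forces must be for \eqref{sys} to have a unique strong solution.

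When the noise acts on every coordinate, a bounded measurable drift is enough. This is due to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}, and Davie \cite{Da} proved that uniqueness then holds path by path. Chaudru de Raynal \cite{CdR} treated a noise that reaches a second component through the drift. His theorem has two requirements. The drift must be H\"older continuous of order larger than $2/3$ in the second component. The term that transmits the noise must have a non-degenerate H\"older derivative. Dini and Sobolev versions are in \cite{WZ,FFPV}. Recently, Chen and Hao \cite{CH} lowered $2/3$ to $1/2$ for the equation $\d X=V\d t$, $\d V=F(X)\d t+\d B$.

For longer chains the requirements become heavier. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} prove strong uniqueness when the exponent in the $j$th variable exceeds $(2j-2)/(2j-1)$. In the chain \eqref{sys}, this means an exponent larger than $4i/(4i+1)$ for $\Phi_i'$. It also means that each $\Phi_{ij}'$ is differentiable with a non-vanishing derivative. Positive thresholds are present even for uniqueness in law \cite{CM}. The ergodic theory of these networks \cite{EPR,RT,CEHR} rests on H\"ormander's theorem and uses smooth potentials. All of this suggests that a more degenerate noise regularizes less.

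We show that for oscillators the opposite is true. System \eqref{sys} is strongly well posed for \emph{continuous} forces, whatever its length and with no modulus of continuity. The H\"ormander condition is replaced by the requirement that no coupling force be constant on an interval. On the other hand, strong solutions can disappear when one makes the noise less degenerate, by letting it act directly on a velocity. To our knowledge, neither the well-posedness theorem nor this reversal has been obtained before.

The positive result uses the structure of \eqref{sys}: each force is autonomous and depends on one scalar variable. It does not lower the thresholds of \cite{CdR,CHM} for general drifts. It also leaves out an explicit null set of initial states, which is then never visited.

\subsection{Organization of this paper}
The theorems are stated in Subsection \ref{main}. Subsection \ref{strategy} describes the method and its sources. Three intermediate propositions are stated in Subsection \ref{inter}, and the theorems are deduced from them in Subsections \ref{pf1} and \ref{pf2}. Section \ref{heur} is a heuristic discussion of a single oscillator. Section \ref{tools} gathers four elementary tools. The propositions are proved in Sections \ref{pathwise} and \ref{separation}.

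\subsection{Notations}
The index $a$ runs over vertices and edges, each edge being given an orientation. We define $\ell_a\in\R^n$ by $\ell_i\cdot q=q_i$ and $\ell_{ij}\cdot q=q_i-q_j$, and we set $f_a=-\Phi_a'$. Thus
\[
F(q)=\sum_af_a(\ell_a\cdot q)\,\ell_a .
\]
We write $\Lambda:\R^{\cB}\to\R^n$ for the inclusion, $\nu$ for the diagonal matrix of the $\nu_i$, and $z=(q,p,r)\in\R^N$ with $N=2n+|\cB|$.

Let $C_0$ be the space of continuous paths $w:[0,\infty)\to\R^\cB$ with $w(0)=0$, with locally uniform convergence. A \emph{solution driven by} $w\in C_0$ is a continuous function that solves the integral form of \eqref{sys} with $w$ in place of $\sigma W:=(\sigma_iW^i)_{i\in\cB}$. For such a solution, $p$ is $C^1$ and $q$ is $C^2$. The letters $c$ and $C$ stand for positive constants whose values are not kept track of.

\subsection{Main results}\label{main}
\textbf{Assumptions (H).}
\begin{description}
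\item[(H1) continuity of the forces] Each $\Phi_a$ is $C^1$ and bounded below.
\item[(H2) transmission of the noise] For each edge $a$, the function $f_a$ is constant on no open interval.
\item[(H3) geometry of the network] Starting from $\cB$, one obtains all the vertices by repeating the following operation: if a vertex of the current set has exactly one neighbour outside it, add that neighbour.
\end{description}
Condition (H3) comes from \cite{CEHR}. It holds for a chain with a bath at one end or at both ends. The \emph{degenerate states} form the closed null set
\[
\cD=\big\{z:\ \ell_a\cdot p=0\ \text{ and }\ \ell_a\cdot(F(q)+\Lambda r)=0\ \text{ for some }a\big\}.
\]
At such a state, one of the variables $\ell_a\cdot q$ has both zero velocity and zero acceleration. We put $\cX=\R^N\setminus\cD$.

\begin{theorem}\label{T1}
Assume {\bf(H)} and let $z\in\cX$.
\begin{enumerate}[(i)]
\item For almost every Brownian path, there is exactly one solution on $[0,\infty)$ that starts from $z$ and is driven by $\sigma W$. It is adapted to $W$ and never meets $\cD$. In particular, strong existence and pathwise uniqueness hold for \eqref{sys}.
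\item For every $t>0$, the law $P_t(z,\cdot)$ of this solution at time $t$ has a density. The map $z\mapsto P_t(z,\cdot)$ is continuous on $\cX$ in total variation.
\item If all the $\nu_i$ are positive and $e^{-\Phi}$ is integrable, then $(P_t)$ has at most one invariant probability measure on $\cX$.
\end{enumerate}
\end{theorem}

\begin{remark}
Degenerate states are where the Peano phenomenon takes place. For instance, the solution $q=t^4/144$ of $\ddot q=\operatorname{sgn}(q)|q|^{1/2}$ reaches such a state at $t=0$ and may then wait there for any length of time. The role of the noise in (i) is to keep the system away from $\cD$.
\end{remark}

For the second theorem, fix $0<\beta<1/2$ and consider the Weierstrass function
\[
g_\beta(x)=\sum_{l\ge0}2^{-\beta l}\sin(2^lx).
\]
It is bounded and $\beta$-H\"older continuous.

\begin{theorem}\label{T2}
Suppose that $f_1-g_\beta$ and all the other $f_a$ are globally Lipschitz. Add $\varepsilon\,\d B$ to the equation for $p_1$, where $\varepsilon>0$ and $B$ is a Brownian motion independent of $W$. Then, from every initial state in $\R^N$ and on every interval $[0,T]$ with $T>0$, the new system has a weak solution, which is unique in law. However, pathwise uniqueness fails and there is no strong solution.
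\end{theorem}

\begin{remark}
The chain with $\cB=\{1\}$, $f_1(x)=-x+g_\beta(x)$ and $f_a(x)=-x$ for $a\neq1$ satisfies the assumptions of both theorems. It is strongly well posed on $\cX$ with one Brownian motion. It has no strong solution with two. It is strongly well posed again if every coordinate receives its own Brownian motion, by \cite{Ve} and localization.

The proof of Theorem \ref{T2} also covers $\d X=V\d t$, $\d V=g_\beta(X)\d t+\d B$. So the exponent $1/2$ of \cite{CH} cannot be lowered, as is expected in Remark 1.5 there.
\end{remark}

\subsection{Strategy of proof}\label{strategy}
Where $\dot x\ne0$, the formal expression $f'(x)=\frac{\d}{\d t}f(x)/\dot x$ can be integrated by parts in time. This removes the derivative from $f$, at the cost of two derivatives on $x$, and a solution of \eqref{sys} has exactly these two derivatives. The argument survives a simple zero of $\dot x$, so uniqueness can only be lost on $\cD$.

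The same integration by parts shows that the solution is a $C^1$ function of the noise between turning points, although the vector field need not be differentiable anywhere. We prove that the linearized system is controllable. The solution therefore acquires a density at once, and almost every point avoids $\cD$ by conservation of volume.

Several of these ideas have a history. Transversality is a classical substitute for regularity in ordinary differential equations \cite{BS}. Continuous forces with one degree of freedom were treated in \cite{BD}. Our linearized system is written with the quasi-derivatives used for Sturm--Liouville operators with distributional potentials \cite{SS}. The passage from almost every initial state to every initial state, by means of a density, follows the work \cite{FGP} on point vortices. The proof of (iii) follows Hairer \cite{Ha}.

For Theorem \ref{T2} we follow the distance between two solutions through the scales. Separation by a central limit effect at each scale is the mechanism of Hess-Childs and Rowan \cite{HR}, who construct random time-dependent drifts for first order equations. Here the force is fixed and all its scales act together. The fluctuations are produced on the zero set of the velocity. We extract them with the corrector of a Fourier mode, which also appears in \cite[Section 1.4]{CH}. The limit is a martingale run by a local time, as in \cite{PSV}; the analogous equation with the ordinary clock is studied in \cite{GLMNS}. Conservation of area then forces the limit to move away from the origin.

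\subsection{Intermediate results}\label{inter}
We fix smooth functions $\Phi_a^k$ such that $\Phi_a^k\to\Phi_a$ and $(\Phi_a^k)'\to\Phi_a'$ uniformly on $\R$. The first two propositions are deterministic.

\begin{proposition}\label{P1}
Assume (H1). For all $z\in\R^N$ and $w\in C_0$ there is a global solution starting from $z$ and driven by $w$. All such solutions hit $\cD$ at the same time $T_\cD(z,w)\in[0,\infty]$ and agree until that time. Their common value $Z_t(z,w)$ has the following properties.
\begin{enumerate}[(a)]
\item Let $(z_k,w_k)\to(z,w)$. Any solutions with data $(z_k,w_k)$, for the potentials $\Phi_a$ or for the potentials $\Phi_a^k$, converge to $Z(z,w)$ locally uniformly on $[0,T_\cD(z,w))$. In particular, $T_\cD$ is lower semicontinuous.
\item For every $w$, every $t$ and every Borel set $A$,
\[
\big|\{z:\ t<T_\cD(z,w),\ Z_t(z,w)\in A\}\big|\le e^{t\operatorname{Tr}\nu}|A| .
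\]
\item For every $w$, one has $T_\cD(z,w)=\infty$ for almost every $z$.
\end{enumerate}
\end{proposition}

For $t_0>0$, let $O(t_0)$ be the set of $(z,w)$ such that $T_\cD(z,w)>t_0$ and no $\ell_a\cdot p$ vanishes on $[t_0/2,t_0]$. It is open, by (a). Let $(h_k)_{k\ge1}$ be paths in $C_0$ whose derivatives are continuous, are supported in $(t_0/2,t_0)$, and form an orthonormal basis of $L^2((t_0/2,t_0);\R^\cB)$.

\begin{proposition}\label{P2}
Assume {\bf(H)}. On $O(t_0)$ the derivatives
\[
D_k(z,w)=\frac{\d}{\d u}\Big|_{u=0}Z_{t_0}(z,w+u\sigma h_k)
\]
exist and are continuous in $(z,w)$. At each point of $O(t_0)$ they span $\R^N$.
\end{proposition}

We turn to the system of Theorem \ref{T2}. A linear change of the time and of $p_1$ reduces it to the case $\varepsilon=1$. It is then of the form
\begin{equation}\label{white}
\d X=V\d t,\qquad \d V=\big(a_0g_\beta(X)+b(U)\big)\d t+\d B,\qquad \d Y=b'(U)\d t+\Sigma\,\d W .
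\end{equation}
Here $U=(X,V,Y)$, the variables $X$ and $V$ are real, $a_0>0$, the functions $b$ and $b'$ are globally Lipschitz, and $\Sigma$ is a constant matrix.

Fix the initial state. Under a reference measure $\Q$, let $(V,W)$ be a Brownian motion, and define $X$ and $Y$ by the first and last equations of \eqref{white}. Let $S$ be the first zero of $V$.

\begin{definition}
A \emph{difference process started at} $x\ge0$ is a continuous adapted process $\Delta U=(\Delta X,\Delta V,\Delta Y)$, defined on a filtered space on which $(V,W)$ is a Brownian motion. It equals $(x,0,0)$ up to time $S$, and after $S$ it satisfies
\begin{equation}\label{diff}
\begin{aligned}
\tfrac{\d}{\d t}\Delta X&=\Delta V,\qquad \tfrac{\d}{\d t}\Delta Y=b'(U+\Delta U)-b'(U),\\
\tfrac{\d}{\d t}\Delta V&=a_0\big(g_\beta(X+\Delta X)-g_\beta(X)\big)+b(U+\Delta U)-b(U).
\end{aligned}
\end{equation}
\end{definition}

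We measure its size by $\varrho_t=\rho(\Delta X_t,\Delta V_t)$, where
\begin{equation}\label{gauge}
\theta=\tfrac25(1-2\beta)\in(0,\tfrac25),\qquad \rho(\delta,\eta)=\max\big(|\delta|,|\eta|^{1/(1-\theta)}\big).
\end{equation}

\begin{proposition}\label{P3}
For every $T>0$ there is $\varrho_*>0$ such that every difference process started at a point of $(0,\varrho_*)$ satisfies
\[
\Q\Big(\sup_{S\le t\le S+T}\varrho_t\ge\varrho_*\ \Big|\ \cF_S\Big)\ge\tfrac12 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{T1}}\label{pf1}
Fix $z\in\cX$ and let $A(t_0)=\{(z,\sigma W)\in O(t_0)\}$. This event depends only on $W$ up to time $t_0$. For every driving path, each $C^1$ function $\ell_a\cdot p$ has a non-zero value or a non-zero derivative at time $0$. Hence every path belongs to $A(t_0)$ once $t_0$ is small enough, and
\begin{equation}\label{Ato1}
\P(A(t_0))\to1\quad\text{as }t_0\to0 .
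\end{equation}

By Proposition \ref{P2}, we can partition $A(t_0)$ into countably many events $A_J$, indexed by sets $J$ of $N$ integers, so that $\det(D_k)_{k\in J}\ne0$ on $A_J$. Write $W=W'+\sum_{k\in J}\xi_kh_k$, where $\xi$ is a standard Gaussian vector independent of $W'$. For fixed $W'$, the map
\[
\Psi_z:\xi\mapsto Z_{t_0}(z,\sigma W)
\]
is $C^1$ on the open set where $A(t_0)$ holds, and its Jacobian does not vanish on $A_J$. Lemma \ref{image} below shows that the law of $Z_{t_0}$ restricted to $A(t_0)$ is absolutely continuous.

The increments of $W$ after $t_0$ are independent of the past. By Proposition \ref{P1}(c) and Fubini's theorem, $T_\cD(z,\sigma W)=\infty$ almost surely on $A(t_0)$. By \eqref{Ato1}, this holds almost surely. Moreover, on $\{t<T_\cD\}$ the value $Z_t$ is a continuous function of the path up to time $t$. This proves (i). The Markov property follows from uniqueness and from the independence of the increments.

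Let $t>t_0$. By Proposition \ref{P1}(b), the law of $Z_t$ restricted to $A(t_0)$ is absolutely continuous. By \eqref{Ato1}, so is $P_t(z,\cdot)$. Now let $z_k\to z$. By Propositions \ref{P1}(a) and \ref{P2}, $\Psi_{z_k}\to\Psi_z$ in $C^1$ near every point of the domain of $\Psi_z$. Apply Lemma \ref{image} for fixed $W'$ and $J$, and then dominated convergence. We find that the laws of $Z_{t_0}(z_k,\sigma W)$ restricted to $A(t_0)$ converge in total variation to that of $Z_{t_0}(z,\sigma W)$. Since $P_{t-t_0}$ is a contraction,
\[
\limsup_k\|P_t(z_k,\cdot)-P_t(z,\cdot)\|_{\rm TV}\le2\,\P(A(t_0)^c).
\]
Letting $t_0\to0$ gives (ii).

We come to (iii). If two points belong to the supports of distinct ergodic measures, their transition probabilities are mutually singular, by the strong Feller property. By (ii), these supports therefore form a locally finite family of disjoint closed subsets of $\cX$.

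The set $\cX$ is connected. Indeed, it contains the chambers cut out by the distinct hyperplanes $\{\ell_a\cdot p=0\}$. Since $e^{-\Phi}$ is integrable, no $\ell_a\cdot F$ vanishes identically. So the wall between two adjacent chambers contains points of $\cX$.

Suppose first that $\sigma_i^2=2\nu_i$ for all $i$. The Gibbs measure, with density proportional to $\exp(-\Phi(q)-\frac12|p|^2-\frac12|r|^2)$, is then invariant. This is classical for the smooth potentials $\Phi^k_a$, and it passes to the limit by (i) and Proposition \ref{P1}(a). The Gibbs measure has full support, so the supports of the ergodic measures cover $\cX$. By connectedness there is only one ergodic measure, which must be the Gibbs measure. Since $P_1(z,\cdot)$ has a density, the ergodic theorem shows that from every $z\in\cX$ the solution visits every non-empty open set $G$.

In particular, there are $w\in C_0$ and $t<T_\cD(z,w)$ with $Z_t(z,w)\in G$. This condition is open in $(t,w)$ and does not involve $\sigma$. For arbitrary positive $\sigma_i$, the law of $\sigma W$ has full support, so $\int_0^\infty e^{-t}P_t(z,G)\d t>0$. Every invariant measure thus has support $\cX$, and there is at most one.\qed

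\subsection{Proof of Theorem \ref{T2}}\label{pf2}
Girsanov's theorem removes the bounded term $a_0g_\beta(X)$ from \eqref{white} and leaves a Lipschitz equation. This gives weak existence, and uniqueness of the joint law of $(U,B,W)$.

Difference processes started at $x>0$ exist. To see this, replace $g_\beta$ in \eqref{diff} by its partial sums. The resulting equations have adapted solutions, which satisfy common deterministic Lipschitz bounds on bounded time intervals. Take a limit point of the joint laws of $(U,W,S,\Delta U)$. The law of $(U,W,S)$ is fixed. The integral form of \eqref{diff} passes to the limit. So does the independence of the future increments of $(V,W)$ from the past of $(U,W,\Delta U)$.

Let $x\to0$ and take a limit point in the same way. By Proposition \ref{P3}, applied with $T/2$, we obtain a difference process started at $0$ such that
\[
\Q\Big(\sup_{t\le T}\varrho_t\ge\varrho_*\Big)\ge\tfrac12\,\Q(S\le T/2)>0 .
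\]
This process solves \eqref{diff} on $[0,S]$ too, since it vanishes there.

The function $a_0g_\beta+b$ has linear growth, so the stochastic exponential of $\int(a_0g_\beta(X)+b(U))\d V$ is a martingale \cite[Corollary 3.5.16]{KS}. It defines a measure equivalent to $\Q$ on $\cF_T$. Under this measure, $U$ and $U+\Delta U$ solve \eqref{white} with the same Brownian motion $(B,W)$ and the same initial state. They differ with positive probability.

Finally, suppose that some solution were a function of $(B,W)$. By uniqueness of the joint law, every solution would be the same function of its noise. This contradicts the above.\qed

\section{The one-oscillator heuristic}\label{heur}
This section only explains the exponents and is not used in the proofs. Consider $\ddot x=f(x)+\text{noise}$, with $f$ of H\"older regularity $\beta$, and two solutions at distance $h$.

While $\dot x$ stays away from $0$, the two solutions cross the same points with a time lag of order $h$. Their velocities then differ by $O(h)$, as they would for a Lipschitz force. Only the turning points matter. With the noise of \eqref{sys}, the velocity is $C^1$ and its zeros are isolated. A turning point may spoil the Lipschitz dependence on the data, but finitely many of them cannot separate two solutions that coincide.

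With a white noise the velocity is Brownian. During a time $\tau$ it makes about $\tau^{1/2}h^{-1/3}$ visits, each of duration $h^{2/3}$, to the zone $|\dot x|\le h^{1/3}$. Each visit changes the relative velocity by about $h^{\beta+2/3}$, with a random sign. The total variance is $h^{2\beta+1}\tau^{1/2}$. The distance changes by a factor of order one when this variance equals $(h/\tau)^2$, that is, when $\tau=h^\theta$ with $\theta$ as in \eqref{gauge}. For $\beta<1/2$ these times are summable over the dyadic scales. What remains to be proved is that the distance tends to increase rather than decrease.

\section{Mathematical tools}\label{tools}

\subsection{Integration by parts along a trajectory}
Let $f$ be continuous. For $x\in C^2([s,t])$ with $\dot x\ne0$, define the continuous function
\[
\mu[f,x]=\frac{f(x)}{\dot x}+\int_s^{\,\cdot}\frac{f(x)\,\ddot x}{\dot x^2}.
\]
If $f$ is $C^1$, this is a primitive of $f'(x)$.

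\begin{lemma}\label{ibp}
Let $x^0,x^1\in C^2([s,t])$, $y=x^1-x^0$ and $x^\lambda=x^0+\lambda y$. Suppose that $\dot x^\lambda$ does not vanish on $[s,t]$ for any $\lambda\in[0,1]$. Then
\begin{equation}\label{ibp1}
\int_s^t\big(f(x^1)-f(x^0)\big)=\int_0^1\Big\{\Big[f(x^\lambda)\frac{y}{\dot x^\lambda}\Big]_s^t-\int_s^tf(x^\lambda)\Big(\frac{\dot y}{\dot x^\lambda}-\frac{y\,\ddot x^\lambda}{(\dot x^\lambda)^2}\Big)\Big\}\d\lambda .
\end{equation}
If $y(s)=0$, this equals $\bar\mu(t)y(t)-\int_s^t\bar\mu\dot y$, where $\bar\mu=\int_0^1\mu[f,x^\lambda]\d\lambda$.
\end{lemma}

\begin{proof}
If $f$ is $C^1$, write $f(x^1)-f(x^0)=y\int_0^1f'(x^\lambda)\d\lambda$ and integrate by parts. All three expressions are continuous under locally uniform convergence of $f$.
\end{proof}

\subsection{Images of measures}
\begin{lemma}\label{image}
Let $\Psi$ be a $C^1$ map from an open set $G\subset\R^N$ to $\R^N$. Let $\pi$ be a finite absolutely continuous measure carried by $\{\det D\Psi\neq0\}$. Then $\Psi_\#\pi$ is absolutely continuous. Suppose moreover that $\Psi_k$ are measurable maps which, near each point of $G$, are eventually $C^1$ and converge to $\Psi$ in $C^1$. Then $(\Psi_k)_\#\pi\to\Psi_\#\pi$ in total variation.
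\end{lemma}

\begin{proof}
Taking images does not increase the total variation. By approximation and a partition of unity, we may thus assume that $\pi$ has a continuous density with compact support in a small ball. We choose the ball so that $\Psi$, and $\Psi_k$ for large $k$, are diffeomorphisms on it. The change of variables formula gives the densities of the images and shows that they converge pointwise. Scheff\'e's lemma concludes.
\end{proof}

\subsection{Oscillatory integrals along the Kolmogorov diffusion}
Let $v$ be a Brownian motion with $|v_0|\le2$. Let $L$ be its local time at $0$, and set $\xi_t=\int_0^tv$. For $k>0$ put
\[
A(x)=\int_0^\infty e^{ixs-s^3/6}\d s,\qquad u_k(v)=k^{-2/3}A(k^{1/3}v).
\]

\begin{lemma}\label{airy}
We have $|A(x)|\le C(1+|x|)^{-1}$ and $|A'(x)|\le C(1+|x|)^{-2}$. Moreover,
\[
\d\big(e^{ik\xi}u_k(v)\big)=-e^{ik\xi}\d t+e^{ik\xi}u_k'(v)\,\d v .
\]
\end{lemma}

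\begin{proof}
The bounds follow from one and two integrations by parts. Next,
\[
\tfrac12A''(x)+ixA(x)=\int_0^\infty\partial_s\big(e^{ixs-s^3/6}\big)\d s=-1 .
\]
Hence $\frac12u_k''+ikvu_k=-1$, and It\^o's formula applies.
\end{proof}

\begin{lemma}\label{osc}
Let $\psi:\R\to\mathbb C$ be bounded and integrable, let $\lambda\in\R$, and set
\[
I_t=k^{1/3}\int_0^t\psi(k^{1/3}v_s)\,e^{i\lambda k\xi_s}\d s .
\]
The expected total variation of $I$ on $[0,T]$ is at most $C_T\|\psi\|_{L^1}$ for all $k>0$. As $k\to\infty$, uniformly in $v_0$,
\[
\sup_{t\le T}\E\Big|I_t-\one_{\lambda=0}\,L_t\int\psi\Big|\to0 .
\]
\end{lemma}

\begin{proof}
The first assertion and the case $\lambda=0$ follow from the occupation times formula and the continuity of Brownian local times in the space variable. Let $\lambda\ne0$. Given $v_s$ and $v_{s+u}$, the increment $\xi_{s+u}-\xi_s$ is Gaussian with variance $u^3/12$. Therefore
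\[
\E|I_t|^2\le2k^{2/3}\|\psi\|_\infty\int_0^T\E|\psi(k^{1/3}v_s)|\d s\int_0^\infty e^{-\lambda^2k^2u^3/24}\d u\le Ck^{-1/3}.\qedhere
\]
\end{proof}

\section{Proof of Propositions \ref{P1} and \ref{P2}}\label{pathwise}

\subsection{Proof of Proposition \ref{P1}}
\textbf{Existence.} Along a solution, the function
\[
\mathcal H=1+\Phi(q)-\inf\Phi+\tfrac12|p|^2+\tfrac12|r-w|^2
\]
satisfies
\[
\dot{\mathcal H}=p\cdot\Lambda w-(r-w)\cdot\nu r\le C(1+|w|^2)\mathcal H .
\]
Solutions are therefore bounded on bounded time intervals. The bound is uniform for $(z,w)$ in a compact set, and uniform over the potentials $\Phi^k_a$. Peano's theorem then gives global solutions.

\smallskip
\textbf{Uniqueness outside $\cD$.} By a shift of time, it is enough to show that two solutions $z^0$ and $z^1$ starting from the same point of $\cX$ agree for a short time. Denote their difference by $(\bar q,\bar p,\bar r)$. For small $T$ set
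\[
\kappa=\sup_{0<t\le T}|\bar p(t)|/t<\infty .
\]
Then $|\bar q(t)|+|\bar r(t)|\le C\kappa t^2$ on $[0,T]$.

Fix $a$ and put $x^0=\ell_a\cdot q^0$, $x^1=\ell_a\cdot q^1$. These two functions have the same initial velocity and the same initial acceleration, and one of these numbers is not zero. So there are $c$ and $C$, independent of small $T$, such that
\[
|\dot x^\lambda(t)|\ge ct,\qquad|\ddot x^\lambda(t)|\le C\qquad(0<t\le T,\ 0\le\lambda\le1).
\]
Since $|y|\le C\kappa t^2$ and $|\dot y|\le C\kappa t$, we get
\[
\Big|\frac y{\dot x^\lambda}\Big|\le C\kappa t,\qquad\Big|\frac{\dot y}{\dot x^\lambda}-\frac{y\,\ddot x^\lambda}{(\dot x^\lambda)^2}\Big|\le C\kappa .
\]
Apply \eqref{ibp1} to $f=f_a-f_a(x^0(0))$ and let $s\to0$. This gives
\[
\Big|\int_0^t\big(f_a(x^1)-f_a(x^0)\big)\Big|\le C\omega(T)\kappa t ,
\]
where $\omega(T)\to0$ as $T\to0$, because $f_a$ is continuous. The equation for $\bar p$ now yields $\kappa\le C(\omega(T)+T^2)\kappa$. Hence $\kappa=0$ for small $T$.

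\smallskip
\textbf{Assertion (a).} The solutions in question are relatively compact, by the a priori bound. Every limit point is a solution with data $(z,w)$, and so equals $Z(z,w)$ until $T_\cD(z,w)$. Lower semicontinuity follows because $\cD$ is closed.

\smallskip
\textbf{Assertion (b).} For smooth potentials the flow has Jacobian $e^{-t\operatorname{Tr}\nu}$. By (a) and Fatou's lemma,
\[
\int\one_{t<T_\cD(z,w)}\,\varphi(Z_t(z,w))\,\d z\le e^{t\operatorname{Tr}\nu}\int\varphi
\]
for every continuous $\varphi\ge0$. This implies (b).

\smallskip
\textbf{Assertion (c).} We argue as in Bulinskaya's lemma on tangential level crossings. Fix $w$, a time $T$ and a bounded Borel set $G\subset\cX$. For $z\in G$ put
\[
J_e(z)=\frac1e\sum_a\big|\{t<T\wedge T_\cD(z,w):\ |\ell_a\cdot p(t)|\le e\}\big| .
\]
The solutions starting from $G$ stay in a fixed ball up to time $T$. By (b), $\int_GJ_e$ is bounded as $e\to0$. If $T_\cD(z,w)\le T$, then for some $a$ the $C^1$ function $\ell_a\cdot p$ vanishes at the positive time $T_\cD$, together with its derivative. In that case $J_e(z)\to\infty$. By Fatou's lemma, such points $z$ form a null set.\qed

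\subsection{Proof of Proposition \ref{P2}}
We work on $I=[t_0/2,t_0]$ and fix $(z,w)\in O(t_0)$.

\smallskip
\textbf{The linearized system.} Along $Z(z,w)$ define the continuous functions
\[
\mu_a=\mu[f_a,\ell_a\cdot q],\qquad\bM=\sum_a\mu_a\,\ell_a\ell_a^* .
\]
Let $h=\sigma h_k$. For small $u\neq0$, let $(\bar q,\bar p,\bar r)$ be the difference between $Z(z,w+uh)$ and $Z(z,w)$, divided by $u$. It vanishes at $t_0/2$. By Proposition \ref{P1}(a) and the equation, the positions converge in $C^2(I)$ as $u\to0$. Lemma \ref{ibp} therefore applies and gives
\[
\bar p(t)=\bM^u(t)\bar q(t)-\int_{t_0/2}^t\bM^u\bar p+\int_{t_0/2}^t\Lambda\bar r ,
\]
where the continuous matrices $\bM^u$ converge uniformly to $\bM$.

Set $\varpi=\bar p-\bM^u\bar q$. Then $(\bar q,\varpi,\bar r)$ solves the following system, with $\bM^u$ in place of $\bM$ and with zero initial data:
\begin{equation}\label{lin}
\dot{\bar q}=\bM\bar q+\varpi,\qquad
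\dot\varpi=-\bM(\bM\bar q+\varpi)+\Lambda\bar r,\qquad
\dot{\bar r}=-\nu\bar r-\Lambda^*(\bM\bar q+\varpi)+\dot h .
\end{equation}
This is a linear differential equation with continuous coefficients, so we may let $u\to0$. It follows that $D_k$ exists and equals $(\bar q,\bM\bar q+\varpi,\bar r)(t_0)$, computed from \eqref{lin}. The matrix $\bM$ depends continuously on $(z,w)$ in the uniform norm. Hence so does $D_k$.

\smallskip
\textbf{Controllability.} The adjoint of \eqref{lin} is
\begin{equation}\label{adj}
\dot\psi=\bM\psi+\Lambda\chi-\alpha,\qquad\dot\alpha=\bM\dot\psi,\qquad\dot\chi=\nu\chi-\Lambda^*\psi .
\end{equation}
Its solutions satisfy $\frac{\d}{\d t}(\alpha\cdot\bar q+\psi\cdot\varpi+\chi\cdot\bar r)=\chi\cdot\dot h$.

Suppose that the $D_k$ do not span $\R^N$. Then \eqref{adj} has a non-zero solution with $\int_I\chi\cdot\sigma\dot h_k=0$ for all $k$. So $\chi=0$ on $I$, and the last equation gives $\psi_i=0$ for $i\in\cB$.

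Suppose now that $\psi$ vanishes identically at a vertex $i$, and at all the neighbours of $i$ except possibly one, called $j$. Let $a$ be the edge between $i$ and $j$. The $i$th components of the first two equations of \eqref{adj} read
\[
\alpha_i=-\mu_a\psi_j,\qquad\dot\alpha_i=-\mu_a\dot\psi_j .
\]
Assume that $\psi_j\ne0$ on an open interval. There, $\mu_a=-\alpha_i/\psi_j$ is $C^1$, and the two identities give $\dot\mu_a=0$. Put $x=\ell_a\cdot q$. The definition of $\mu_a$ shows that $f_a(x)$ is $C^1$ in time on this interval, with derivative $\dot x\dot\mu_a=0$. Since $x$ is strictly monotone, $f_a$ is constant on an open interval. This contradicts (H2).

Hence $\psi_j=0$ on $I$. By (H3), $\psi=0$, and then $\alpha=0$. The solution of \eqref{adj} is zero, which is a contradiction.\qed

\section{Proof of Proposition \ref{P3}}\label{separation}
In this section, probabilities and expectations for difference processes are taken under $\Q$. Constants may depend on $\beta$, on $a_0$ and on the Lipschitz constants of $b$ and $b'$. They never depend on the state $U$ or on the choice of the difference process.

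\subsection{From one step to Proposition \ref{P3}}
\begin{lemma}\label{step}
There are $s,\varrho_1\in(0,1)$ with the following property. Let $S'\ge S$ be a finite stopping time, and write $\varrho'=\varrho_{S'}$. On the event
\begin{equation}\label{adm}
0<\varrho'\le\varrho_1,\qquad V_{S'}^2\le(\varrho')^\theta,\qquad|\Delta Y_{S'}|\le(\varrho')^{1-\theta},
\end{equation}
there are a finite stopping time $S''\ge S'$ with $V_{S''}^2\le\varrho_{S''}^\theta$, and an event $G\in\cF_{S''}$, such that
\begin{equation}\label{step1}
\Q(G^c\mid\cF_{S'})\le(\varrho')^{\theta/300},\qquad\E\big[\varrho_{S''}^{-s}\one_G\mid\cF_{S'}\big]\le\tfrac12(\varrho')^{-s}.
\end{equation}
Moreover, on $G$,
\begin{equation}\label{step2}
S''-S'\le(\varrho')^{\theta/4},\qquad\int_{S'}^{S''}\big(|\Delta X|+|\Delta V|\big)\le(\varrho')^{1-\theta/4}.
\end{equation}
\end{lemma}

Let us deduce the proposition. Take $\varrho_*\le\varrho_1$. Starting from $S_0=S$, apply the lemma repeatedly. This produces times $S_n$, and we write $x_n=\varrho_{S_n}$. We stop at $S_n$ in any of three cases:
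\begin{itemize}
\item the event $G$ of the last step has failed;
\item $x_n>\varrho_*$;
\item $|\Delta Y_{S_n}|>x_n^{1-\theta}$.
\end{itemize}
Let $A_n$ be the event that $n$ steps have been made and that their events $G$ have all occurred. By \eqref{step1}, $2^nx_n^{-s}\one_{A_n}$ is a supermartingale. This has three consequences.

First, $\Q(A_{n+1})\le2^{-n}(\varrho_*/x_0)^s$, so the procedure stops almost surely.

Second, apply the supermartingale from the first visit of $x_n$ to a dyadic interval $[h,2h)$. The expected number of steps that start in this interval is at most $2^{1+s}$. If $\sum'$ denotes the sum over the steps that are started, then
\begin{equation}\label{green}
\E\sum\nolimits'x_n^c\le C_c\,\varrho_*^c\qquad\text{for every }c>0 .
\end{equation}

Third, the maximal inequality gives, on $A_n$,
\[
\Q\big(\exists m\ge n:\ A_m\text{ holds and }x_m<x_n^{1+\theta/2}\ \big|\ \cF_{S_n}\big)\le x_n^{s\theta/2}.
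\]

All these bounds also hold conditionally on $\cF_S$. Fix a small $c_0\le T\wedge1$. By \eqref{step1} and \eqref{green}, if $\varrho_*$ is small enough then the following three properties hold together with conditional probability at least $1/2$:
\begin{itemize}
\item no event $G$ fails;
\item $\sum'x_n^{\theta/4}\le c_0$;
\item $x_m\ge x_n^{1+\theta/2}$ for all $n<m$ up to the final index.
\end{itemize}
In that case the procedure lasts at most $c_0$, by \eqref{step2}. Since $\Delta Y_S=0$, Gronwall's lemma gives, whenever $x_m\le\varrho_*$,
\[
|\Delta Y_{S_m}|\le C\sum_{n<m}x_n^{\theta/4}x_n^{1-\theta/2}\le Cc_0\,x_m^{(1-\theta/2)/(1+\theta/2)}\le Cc_0\,x_m^{1-\theta}.
\]
We choose $c_0\le1/C$. The procedure can then only end with $x_n>\varrho_*$. This proves Proposition \ref{P3}.\qed

\subsection{The rescaled system}
It remains to prove Lemma \ref{step}. We condition on $\cF_{S'}$, so that the state at time $S'$ is deterministic and satisfies \eqref{adm}. Define $j$ by $h\le\varrho'<2h$ with $h=2^{-j}$. Put $\tau=h^\theta$, so that $\tau^{5/4}=h^{1/2-\beta}$. Set
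\[
v_t=\tau^{-1/2}V_{S'+\tau t},\qquad\delta_t=h^{-1}\Delta X_{S'+\tau t},\qquad\eta_t=\tau h^{-1}\Delta V_{S'+\tau t},
\]
and $\rho_t=\rho(\delta_t,\eta_t)=h^{-1}\varrho_{S'+\tau t}$. Then $v$ is a Brownian motion, and
\begin{equation}\label{init}
|v_0|\le2,\qquad1\le\rho_0\le2 .
\end{equation}

Let $\gamma=\beta+1/2\in(1/2,1)$. For $m\in\mathbb Z$ put
\[
k_m=2^{m+j}\tau^{3/2},\qquad c_m(\delta)=a_02^{-\gamma m}\big(e^{i2^m\delta}-1\big),\qquad E_m(t)=\exp\big(i2^{m+j}X_{S'+\tau t}\big).
\]
With the notation of Section \ref{tools}, $E_m(t)=E_m(0)e^{ik_m\xi_t}$. Also $k_0=h^{3\theta/2-1}\ge h^{-2/5}$. Equation \eqref{diff} becomes
\[
\dot\delta=\eta,\qquad\dot\eta=\sum_{m\ge-j}\sqrt{k_m}\,\Im\big(c_m(\delta)E_m\big)+\mathcal E ,
\]
where $\mathcal E$ comes from $b$. The variable $\tau h^{-1}\Delta Y$ starts with norm at most $2$. Gronwall's lemma, applied to this variable, gives
\begin{equation}\label{err}
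|\mathcal E_t|\le C\tau\Big(1+\sup_{[0,t]}(|\delta|+|\eta|)\Big),\qquad t\le1/\tau .
\end{equation}

Apply Lemma \ref{airy} to each term of the series. We obtain
\begin{equation}\label{zv}
\d(\eta+R)=\Gamma\,\d v+(\eta H+\mathcal E)\,\d t ,
\end{equation}
where, with sums over $m\ge-j$,
\begin{gather*}
R=\sum\sqrt{k_m}\,\Im\big(c_m(\delta)E_mu_{k_m}(v)\big),\qquad H=\sum\sqrt{k_m}\,\Im\big(c_m'(\delta)E_mu_{k_m}(v)\big),\\
\Gamma=\sum k_m^{1/6}\,\Im\big(c_m(\delta)E_mA'(k_m^{1/3}v)\big).
\end{gather*}
The summation is justified by the estimates that follow.

We have $|c_m(\delta)|\le C2^{-\gamma m}\min(1,2^m|\delta|)$ and $|c_m'|\le C2^{(1-\gamma)m}$. A direct computation gives
\[
k_m^{-1/2}\,2^{(1-\gamma)m}=\sqrt\tau\,2^{-\beta(m+j)} .
\]
By Lemma \ref{airy}, $|ku_k(v)|\le C/|v|$ and $|ku_k'(v)|\le C/v^2$. Therefore
\begin{equation}\label{away}
|R|\le C\sqrt\tau\,\frac{|\delta|}{|v|},\qquad|\Gamma|\le C\sqrt\tau\,\frac{|\delta|}{v^2},\qquad|H|\le\frac{C\sqrt\tau}{|v|}.
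\end{equation}

Near $v=0$ we use instead
\begin{equation}\label{near}
|H|\le C\sqrt\tau\,|v|^{\beta-1},\qquad|R|\le Cj\big(k_0^{-1/6}+\tau\big)(1+|\delta|).
\end{equation}
The first bound follows from $|ku_k(v)|\le Ck^{\beta/3}|v|^{\beta-1}$ and $k_m\le2^{m+j}$. For the second, use $\sqrt k\,|u_k|\le Ck^{-1/6}$. The terms with $m\ge0$ contribute at most $Ck_0^{-1/6}$. For $-j\le m\le0$, the numbers $2^{(1-\gamma)m}k_m^{-1/6}$ form a geometric sequence whose end values are $\tau$ and $k_0^{-1/6}$.

Finally, apply Lemma \ref{osc} with $\psi=|A'|^2$. It shows that the $m$th term of $\Gamma\one_{|\delta|\le K}$ has norm at most
\begin{equation}\label{term}
C_T\,2^{-\gamma m}\min(1,2^mK)
\end{equation}
in $L^2(\Q\otimes\d t)$ on $[0,T]$. The sum of \eqref{term} over $m\in\mathbb Z$ is at most $C_TK^\gamma$.

\subsection{The limit system}
Define $\sigma\ge0$ by
\[
\sigma(\delta)^2=\tfrac12\|A'\|_{L^2}^2\sum_{m\in\mathbb Z}|c_m(\delta)|^2=a_0^2\|A'\|_{L^2}^2\sum_{m\in\mathbb Z}2^{-2\gamma m}\big(1-\cos(2^m\delta)\big).
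\]
This function is unrelated to the intensities $\sigma_i$, which play no further role. Since $1<2\gamma<2$, the function $\sigma^2$ is $C^1$. It is positive for $\delta\ne0$, and $\sigma(2\delta)=2^\gamma\sigma(\delta)$. Hence $\sigma$ is locally Lipschitz away from $0$, and
\begin{equation}\label{sig}
c|\delta|^\gamma\le\sigma(\delta)\le C|\delta|^\gamma .
\end{equation}

\begin{definition}
A \emph{limit solution} is a continuous adapted process $(v,\delta,\eta)$ on some filtered probability space, with deterministic initial values satisfying \eqref{init}, such that $v$ is a Brownian motion, $\dot\delta=\eta$, and $\eta$ is a local martingale with
\[
\d\langle\eta\rangle=\sigma(\delta)^2\,\d L .
\]
Here $L$ is the local time of $v$ at $0$.
\end{definition}

We shall not need uniqueness for this problem.

\begin{lemma}\label{limit}
Any sequence of rescaled systems with $j\to\infty$ is tight, and its limit points are limit solutions.
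\end{lemma}

\begin{proof}
Fix $T$, and stop when $|\delta|+|\eta|$ reaches a large number $K$. By \eqref{err}, \eqref{zv} and \eqref{near},
\[
\eta-\eta_0-\int_0^\cdot\Gamma\,\d v\to0
\]
uniformly on $[0,T]$, in probability. We used that $\E\int_0^T|v|^{\beta-1}\le C_T$. By \eqref{term}, the martingale has $L^2$ norm at most $C_TK^\gamma$. Since $|\delta|\le2+T\sup|\eta|$, Doob's inequality bounds the probability of stopping before $T$ by $C_TK^{2\gamma-2}+o(1)$. It is therefore enough to treat the stopped processes.

We claim that, for each $t$,
\begin{equation}\label{qv}
\int_0^t\Gamma^2\,\d s-\int_0^t\sigma(\delta)^2\,\d L\to0\quad\text{in probability.}
\end{equation}
By \eqref{term}, we may restrict the series for $\Gamma$ and for $\sigma^2$ to $|m|\le m_0$, with $m_0$ fixed. Expand the square using $2\Im z\,\Im z'=\operatorname{Re}(z\bar z'-zz')$. This gives the terms
\[
\tfrac12|c_m(\delta)|^2\,k_m^{1/3}|A'(k_m^{1/3}v)|^2 ,
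\]
and the real parts of finitely many terms of the form
\[
\phi(\delta)\,k_0^{1/3}\psi(k_0^{1/3}v)\,e^{i\lambda k_0\xi},\qquad\lambda=2^m\pm2^{m'}\ne0 .
\]
Here $\psi$ is bounded and integrable, and $\phi$ and $\phi'$ are bounded uniformly in $j$. The stopped process $\delta$ is $K$-Lipschitz in time. An integration by parts in time and Lemma \ref{osc} now give \eqref{qv}.

Both integrals in \eqref{qv} are increasing in $t$, and the second is tight in the space of continuous functions. So the convergence is locally uniform and the brackets are tight. It follows that the martingales are tight. Along a convergent subsequence, their limit is a local martingale for the joint filtration, and its bracket is the limit of the brackets \cite[Chapters VI and IX]{JS}. The process $v$ remains a Brownian motion for this filtration.
\end{proof}

\subsection{The limit system moves away from the origin}
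For $M>2$ put
\[
T_M=M^{14},\qquad\epsilon=M^{-16},
\]
and consider the open set of paths
\[
\cS=\big\{\exists\,t<T_M:\ |v_t|<1,\ \rho_t>M,\ \text{and }\epsilon<\rho<1/\epsilon\text{ on }[0,t]\big\}.
\]

\begin{lemma}\label{escape}
As $M\to\infty$, $\P(\cS)\to1$ uniformly over all limit solutions.
\end{lemma}

\begin{proof}
We shall often use that $\eta$ is constant on every interval where $v$ does not vanish. Fix $\kappa>0$.

\smallskip
\textbf{Step 1: the state acquires a bounded density.} We construct a stopping time $d$ with $v_d=0$, an event $\Omega_1\in\cF_d$ with $\P(\Omega_1)\ge1-\kappa$, and a constant $K$ that does not depend on the solution, such that
\begin{equation}\label{spread}
\begin{gathered}
d\le K\quad\text{and}\quad K^{-1}\le\rho\le K\text{ on }[0,d],\quad\text{on the event }\Omega_1,\\
\P\big(\Omega_1,\ (\delta_d,\eta_d)\in\cdot\,\big)\le K\,\mathrm{Leb}.
\end{gathered}
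\end{equation}
To do so we discard five events, each of probability at most $\kappa/5$.

Let $d_0$ be the first zero of $v$. We discard the event that $d_0$ is large. Up to $d_0$ the motion is a linear shear. So the state stays in a fixed compact set, on which $\max(|\delta|,|\eta|)\ge3r_0$ for some $r_0>0$.

Let $\zeta_0$ be the first time after $d_0$ at which $\delta$ or $\eta$ has moved by $r_0$. Let $d_1$ be the first time after $d_0$ at which $|v|=b_0$. The function $\sigma$ is locally bounded. For $b_0$ small we may therefore discard the event $d_1\ge\zeta_0\wedge(d_0+1)$.

Let $d_-$ be the last zero of $v$ before $d_1$. The balayage formula \cite[Chapter VI, \S4]{RY} states that, for a bounded predictable process $\phi$, the process $\phi_{g_t}|v_t|-\int_0^t\phi\,\d L$ is a local martingale. Here $g_t$ is the last zero before $t$. If $\phi$ vanishes up to $d_0$, optional stopping gives
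\begin{equation}\label{bal}
b_0\,\E\,\phi_{d_-}=\E\int_{d_0}^{d_1}\phi\,\d L .
\end{equation}
We use it twice. Each time, $\phi$ is set to zero outside $(d_0,\zeta_0]$ and on the first discarded event.

First take $\phi=\one_{|\delta|\le e}$, with $e<r_0$. If $|\delta|\le e$ somewhere in $[d_0,\zeta_0]$, then $|\eta|\ge2r_0$ on this whole interval. The times at which $|\delta|\le e$ then form an interval of length at most $e/r_0$, which begins at a stopping time. So the right side of \eqref{bal} is at most $\sqrt{e/r_0}$. We take $e$ small and discard the event $|\delta_{d_-}|\le e$.

Next take $\phi=\one_{|\delta|>e}\,\varphi(\eta)$, with $\varphi\ge0$. By \eqref{sig}, the right side of \eqref{bal} is at most
\[
C\,\E\int_{d_0}^{\zeta_0}\varphi(\eta)\,\d\langle\eta\rangle\le Cr_0\int\varphi .
\]
The last bound comes from the occupation times formula and Tanaka's formula. Thus, on the remaining event, $\eta_{d_1}=\eta_{d_-}$ has a bounded density. We discard the event that $|\eta_{d_1}|$ is small. What is left belongs to $\cF_{d_1}$.

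Let $d$ be the first zero of $v$ after $d_1$. The variable $d-d_1$ is independent of $\cF_{d_1}$ and has a bounded density. Moreover,
\[
(\delta_d,\eta_d)=\big(\delta_{d_1}+(d-d_1)\eta_{d_1},\ \eta_{d_1}\big).
\]
So this pair has a bounded density on the remaining event. We discard the event that $d-d_1$ is large, and obtain \eqref{spread}.

\smallskip
\textbf{Step 2: the density bound persists.} Take $M>K$. Let $\zeta$ be the first time at which $v=0$ and $\rho\ge2M$. On $\Omega_1$ we have $\zeta>d$. Since $\eta$ moves only on the zero set of $v$,
\begin{equation}\label{cap}
|\eta_t|\le(2M)^{1-\theta},\qquad|\delta_t|\le2+2Mt\qquad\text{for }t\le\zeta .
\end{equation}
We claim that almost surely, for all $t\ge0$,
\begin{equation}\label{dens}
\P\big(\Omega_1,\ d+t<\zeta,\ (\delta,\eta)_{d+t}\in\cdot\ \big|\ v_{d+\cdot}\big)\le K\,\mathrm{Leb}.
\end{equation}

On an extension of the space, write $\d\eta=\sigma(\delta)\,\d\mathcal N$, where $\mathcal N$ is a continuous martingale with $\langle\mathcal N\rangle=L$. As $\d L$ and $\d t$ are mutually singular, $\langle\mathcal N,v\rangle=0$. Apply Knight's theorem \cite[Chapter V, \S1]{RY} conditionally on $\cF_d$. It shows that $\mathcal N_{d+\cdot}-\mathcal N_d$ is a Brownian motion, independent of $v_{d+\cdot}$, evaluated at $L_{d+\cdot}-L_d$. In particular, the pair $(v_{d+\cdot},\mathcal N_{d+\cdot}-\mathcal N_d)$ is independent of $\cF_d$.

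For small $e>0$, let $\tilde\sigma$ be a bounded Lipschitz function equal to $\sigma$ on $\{e\le|\delta|\le1/e\}$. Let $(\tilde\delta,\tilde\eta)$ solve
\[
\d\tilde\delta=\tilde\eta\,\d t,\qquad\d\tilde\eta=\tilde\sigma(\tilde\delta)\,\d\mathcal N ,
\]
starting from $(\delta_d,\eta_d)$ at time $d$. It is the limit in probability of the scheme
\[
\tilde\delta_{l+1}=\tilde\delta_l+(t_{l+1}-t_l)\tilde\eta_l,\qquad\tilde\eta_{l+1}=\tilde\eta_l+\tilde\sigma(\tilde\delta_{l+1})(\mathcal N_{t_{l+1}}-\mathcal N_{t_l}).
\]
Each step of the scheme is a composition of two shears, and so preserves area. Hence, conditionally on $v_{d+\cdot}$, the law of $(\tilde\delta,\tilde\eta)_{d+t}$ restricted to $\Omega_1$ is at most $K\,\mathrm{Leb}$. By continuity of the paths, this holds for all $t$ at once.

By pathwise uniqueness for $\tilde\sigma$, the two processes agree until the first zero $t^*\ge d$ of $v$ at which $|\delta|\notin(e,1/e)$. To prove \eqref{dens}, it is enough to show that for each $T$
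\[
\P\big(\Omega_1,\ t^*\le\zeta\wedge(d+T)\big)\to0\qquad\text{as }e\to0 .
\]
On this event, and for small $e$, \eqref{cap} forces $|\delta_{t^*}|\le e$. If $t^*<d+e$, then $|\delta_d|\le3Me$, which has probability $O(e)$ by \eqref{spread}. Otherwise, throughout $[t^*-e,t^*]$ we have $|\tilde\delta|\le3Me$ and $|\tilde\eta|\le2M$. Let $\mathcal Z_e$ be the set of times of $[d,d+T]$ within distance $e$ of a zero of $v$ in $[d,d+T]$. The density bound shows that this second case has probability at most
\[
e^{-1}\cdot CKM^2e\cdot\E|\mathcal Z_e| .
\]
This tends to $0$, because the zero set is closed and Lebesgue null. So \eqref{dens} holds.

\smallskip
\textbf{Step 3: the time $\zeta$ comes early.} By \eqref{cap}, $\E\int_0^\zeta\sigma(\delta)^2\d L\le CM^2$. By \eqref{sig}, $\sigma^2\ge cM^{-4}$ on $\{|\delta|\ge M^{-2}\}$. The set $\{|\delta|<M^{-2},\ |\eta|\le2M\}$ has area $8/M$. Using \eqref{dens} on this set, we get
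\[
\E\big[L_{d+T_M/2}-L_d\,;\ \Omega_1,\ \zeta>d+T_M/2\big]\le CM^6+CKM^{-1}\sqrt{T_M}=o\big(\sqrt{T_M}\big).
\]
The variable $(L_{d+T_M/2}-L_d)/\sqrt{T_M}$ is positive and its law does not depend on $M$. Therefore $\P(\Omega_1,\ \zeta\ge T_M)\to0$.

\smallskip
\textbf{Step 4: the state does not come close to the origin.} Let $t'$ be the first time at which $\rho\le\epsilon$. While $\rho\le2\epsilon$, the expected growth of $\langle\eta\rangle$ in a time $c_1\epsilon^\theta$ is at most
\[
C\epsilon^{2\gamma}\sqrt{c_1\epsilon^\theta}=C\sqrt{c_1}\,\epsilon^{2(1-\theta)} .
\]
In the same time, $\delta$ moves by at most $2c_1\epsilon$. Choose $c_1$ small. By Doob's inequality, with conditional probability at least $1/2$ given $\cF_{t'}$, we have $\rho\le2\epsilon$ on $[t',t'+c_1\epsilon^\theta]$. In that case $\zeta$ does not fall in this interval.

The set $\{\rho\le2\epsilon\}$ has area $C\epsilon^{2-\theta}$, and $t'>d$ on $\Omega_1$. Integrating \eqref{dens} in time gives
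\[
\P\big(\Omega_1,\ t'\le\zeta\wedge T_M\big)\le CKT_M\,\epsilon^{2-2\theta}\le CKM^{14-96/5}\to0 ,
\]
since $2-2\theta>6/5$.

Finally, suppose that $\zeta<T_M$ and $t'>\zeta$. By \eqref{cap}, the path then belongs to $\cS$, provided that $M$ is large. Thus $\P(\cS)\ge1-\kappa-o(1)$, uniformly in the solution. Since $\kappa$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{step}}
Let $\kappa>0$ be a small absolute constant, to be chosen at the end. By Lemma \ref{escape}, we can fix $M\ge e^{16}$ such that $\P(\cS)\ge1-\kappa/2$ for all limit solutions. The set $\cS$ is open. By Lemma \ref{limit} and the portmanteau theorem, every rescaled system with $j$ large enough satisfies
\begin{equation}\label{succ}
\Q(\cS)\ge1-\kappa .
\end{equation}
From now on $M$ is fixed and $j$ is large, which amounts to taking $\varrho_1$ small.

\smallskip
\textbf{Definition of the step.} Let $\zeta_1$ be the first time at which one of the following holds:
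\[
|v|\le1\text{ and }\rho\ge M;\qquad\rho\notin(\epsilon,1/\epsilon);\qquad t=T_M .
\]
Let $\zeta_2$ be the first time $t\ge\zeta_1$ at which $v_t^2\le\rho_t^\theta$, and put $S''=S'+\tau\zeta_2$. Then $V_{S''}^2\le\varrho_{S''}^\theta$. On $\cS$ we have $\zeta_2=\zeta_1$ and $\rho_{\zeta_2}\ge M$.

In all cases $\zeta_2\le D$, where $D$ is the first zero of $v$ after $T_M$. With an absolute constant $C$,
\begin{equation}\label{tail}
\Q(D>xT_M)\le Cx^{-1/2},\qquad x\ge1 .
\end{equation}
Put $\Theta=\tau^{-1/100}$ and
\[
G=\big\{\zeta_2\le\Theta,\ \text{ and }\ |\eta-\eta_{\zeta_1}|<\Theta^{-2}\text{ on }[\zeta_1,\zeta_2]\big\}.
\]

\smallskip
\textbf{The motion between $\zeta_1$ and $\zeta_2$.} Let $\zeta_3$ be the minimum of $\zeta_2$, of $\Theta$, and of the first time after $\zeta_1$ at which $|\eta-\eta_{\zeta_1}|=\Theta^{-2}$. Up to $\zeta_1$, both $|\delta|$ and $|\eta|$ are at most $1/\epsilon$. Hence
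\begin{equation}\label{upper}
|\eta|\le\Theta,\qquad|\delta|\le\Theta^2\qquad\text{on }[0,\zeta_3].
\end{equation}

At time $\zeta_1$ we have $\max(|\delta|,|\eta|)\ge\epsilon$. Let $t\in[\zeta_1,\zeta_3]$. If $|\eta_{\zeta_1}|\ge\epsilon/(4+4t)$, then $|\eta_t|\ge\epsilon/(8+8t)$. If not, then $|\delta_{\zeta_1}|\ge\epsilon$ and $|\delta_t|\ge\epsilon-\epsilon/4-\Theta^{-1}\ge\epsilon/2$. Since $1/(1-\theta)<2$, in both cases
\begin{equation}\label{lower}
\rho_t\ge\Big(\frac{\epsilon}{8+8t}\Big)^2\ge\Theta^{-3}.
\end{equation}

If $\zeta_3>\zeta_1$, it follows that $|v|\ge\rho^{\theta/2}\ge\Theta^{-1}$ on $[\zeta_1,\zeta_3]$. We insert this bound and \eqref{upper} in \eqref{err} and \eqref{away}. Equation \eqref{zv} then gives
\[
\E\sup_{[\zeta_1,\zeta_3]}|\eta-\eta_{\zeta_1}|\le C\sqrt\tau\,\Theta^5=C\Theta^{-45}.
\]
By Markov's inequality and \eqref{tail},
\[
\Q(G^c)\le C\Theta^{-43}+C\sqrt{T_M/\Theta}\le h^{\theta/300}.
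\]
This is the first half of \eqref{step1}.

On $G$ we have $\zeta_3=\zeta_2$. So $S''-S'\le\tau\Theta\le h^{\theta/4}$ and, by \eqref{upper},
\[
\int_{S'}^{S''}\big(|\Delta X|+|\Delta V|\big)\le2h\Theta^3\le h^{1-\theta/4}.
\]
This is \eqref{step2}.

\smallskip
\textbf{The negative moment.} Take $s=1/\log M$, so that $s\le1/16$. On $\cS$ we have $\rho_0/\rho_{\zeta_2}\le2/M$. On $G$, \eqref{lower} gives $\rho_0/\rho_{\zeta_2}\le128\,\epsilon^{-2}(1+D)^2$. By \eqref{succ} and the Cauchy--Schwarz inequality,
\[
\E\big[(\rho_0/\rho_{\zeta_2})^s\one_G\big]\le(2/M)^s+\sqrt\kappa\,\big(128\,\epsilon^{-2}\big)^s\big(\E(1+D)^{4s}\big)^{1/2}.
\]
Our choice of $s$ gives $M^s=\exp(1)$, $\epsilon^{-2s}=\exp(32)$ and $T_M^{4s}=\exp(56)$. Since $4s\le1/4$, \eqref{tail} bounds $\E(D/T_M)^{4s}$ by an absolute constant. The right side is therefore at most
\[
2^{1/16}\exp(-1)+C_*\sqrt\kappa ,
\]
where $C_*$ is absolute and, in particular, independent of $M$. We choose $\kappa$ so that this quantity is at most $1/2$. This gives the second half of \eqref{step1} and completes the proof.\qed

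\begin{thebibliography}{99}

\bibitem{BD} F. Bouchut and L. Desvillettes, On two-dimensional Hamiltonian transport equations with continuous coefficients, \emph{Differential Integral Equations} 14 (2001).

\bibitem{BS} A. Bressan and W. Shen, Uniqueness for discontinuous ODE and conservation laws, \emph{Nonlinear Anal.} 34 (1998), 637--652.

\bibitem{CdR} P.-E. Chaudru de Raynal, Strong existence and uniqueness for degenerate SDE with H\"older drift, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{CHM} P.-E. Chaudru de Raynal, I. Honor\'e and S. Menozzi, Strong regularization by Brownian noise propagating through a weak H\"ormander structure, \emph{Probab. Theory Related Fields} 184 (2022).

\bibitem{CM} P.-E. Chaudru de Raynal and S. Menozzi, Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result, \emph{Trans. Amer. Math. Soc.} 375 (2022).

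\bibitem{CH} Z. Chen and Z. Hao, Strong well-posedness of kinetic SDEs with spatially $1/2$-H\"older drifts, arXiv:2612.34720.

\bibitem{CEHR} N. Cuneo, J.-P. Eckmann, M. Hairer and L. Rey-Bellet, Non-equilibrium steady states for networks of oscillators, \emph{Electron. J. Probab.} 23 (2018).

\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).

\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet, Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures, \emph{Comm. Math. Phys.} 201 (1999).

\bibitem{FFPV} E. Fedrizzi, F. Flandoli, E. Priola and J. Vovelle, Regularity of stochastic kinetic equations, \emph{Electron. J. Probab.} 22 (2017).

\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola, Full well-posedness of point vortex dynamics corresponding to stochastic 2D Euler equations, \emph{Stochastic Process. Appl.} 121 (2011).

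\bibitem{GLMNS} A. Gomez, J. J. Lee, C. Mueller, E. Neuman and M. Salins, On uniqueness and blowup properties for a class of second order SDEs, \emph{Electron. J. Probab.} 22 (2017).

\bibitem{Ha} M. Hairer, A probabilistic argument for the controllability of conservative systems, preprint (2005).

\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

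\bibitem{RT} L. Rey-Bellet and L. E. Thomas, Exponential convergence to non-equilibrium stationary states in classical statistical mechanics, \emph{Comm. Math. Phys.} 225 (2002).

\bibitem{SS} A. M. Savchuk and A. A. Shkalikov, Sturm--Liouville operators with singular potentials, \emph{Math. Notes} 66 (1999).

\bibitem{Ve} A. Yu. Veretennikov, Strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Mat. Sb.} 111 (1980).

\bibitem{WZ} F.-Y. Wang and X. Zhang, Degenerate SDE with H\"older--Dini drift and non-Lipschitz noise coefficient, \emph{SIAM J. Math. Anal.} 48 (2016).

\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that will remove the drift, \emph{Mat. Sb.} 93 (1974).

\end{thebibliography}
\end{document}
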